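\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Multivariate stochastic delay differential equations with non-integrable noise: exact conditions for existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

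\begin{document}
\maketitle

\begin{abstract}
A hyperbolic linear stochastic delay equation is known to have a unique integrable stationary solution when the delay measure has a second moment and the noise, a process with stationary increments, is integrable. We determine what happens without integrability. For every moment condition on the delay measure we find the necessary and sufficient tail condition on the noise for existence of a stationary solution, and the necessary and sufficient tail condition on the solution for uniqueness. For a second moment both are given by the Lorentz space $L^{1/3,1/2}$, so a moment of order $1/3$ is enough. Uniqueness among all stationary processes is false, even for arbitrarily small and arbitrarily fast decaying perturbations of the Ornstein--Uhlenbeck equation, but it holds when the delay measure is almost decreasing. As an application, the CAR($\infty$) representation of multivariate CARMA processes is extended to every noise with a logarithmic moment.

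\medskip
\noindent\footnotesize\textit{AMS 2020 subject classifications:} 60G10; 60H10; 60H20; 34K50

\smallskip
\noindent\textit{Keywords:} stochastic delay differential equations; infinite delay; heavy tails; uniqueness classes; Lorentz spaces; MCARMA processes
\end{abstract}

\section{Introduction and main ideas}

Autoregressions of infinite order have a continuous time counterpart in the multivariate stochastic delay differential equation (MSDDE)
\begin{equation}\label{msdde}
dX_t=\eta*X(t)\,dt+dZ_t,\qquad t\in\RR .
\end{equation}
Here $\eta$ is a finite signed $n\times n$ matrix measure on $[0,\infty)$ and $Z$ has stationary increments. Put
\[
h(z)=-zI_n-\int_{[0,\infty)}e^{zu}\,\eta(du),\qquad \Real z\le0 .
\]
Basse-O'Connor, Nielsen, Pedersen and Rohde \cite[Theorem~3.1]{BNPR} proved that \eqref{msdde} has exactly one integrable stationary solution provided that $\det h(iy)\ne0$ for all real $y$, that $\eta$ has a second moment, and that $Z$ is integrable. The case $n=1$ is in \cite{BNPR1}. They deduced a CAR($\infty$) representation of multivariate CARMA (MCARMA) processes. They also pointed out \cite[Remark~4.7]{BNPR} that noise without a first moment is not covered, although L\'evy-driven MCARMA processes need only a logarithmic moment.

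For bounded delay, Gushchin and K\"uchler \cite{GK} showed that the logarithmic moment is the right condition on a L\'evy noise, and noise with stationary increments was treated by Mohammed and Scheutzow \cite{MS}. The later papers \cite{DNR,Nielsen} allow a fractional filter or a zero of $\det h$ at the origin, but they work with square integrable noise.

With unbounded delay, the heavier the tails of $Z$, the faster $\eta$ must decay. We determine this trade-off exactly. Suppose that $\int w\,d|\eta|<\infty$ for a non-decreasing function $w$, and that the tails of the noise (for existence) or of the solution (for uniqueness) are bounded by those of a random variable $\xi$. Theorem~\ref{main} gives necessary and sufficient conditions on the pair $(w,\xi)$, with no regularity assumption on either. Some cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
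$w(u)$ & existence & uniqueness\\\hline
$(1+u)^s$, $s>0$ & $\int_1^\infty x^{1/s-1}\PP(\xi>x)^{1+1/s}dx<\infty$ & the same\\
$\exp(u^\gamma)$, $0<\gamma\le1$ & $\EE[(\log^+\xi)^{1/\gamma}]<\infty$ & the same\\
$\exp(u^\gamma)$, $\gamma>1$ & $\EE[\log^+\xi]<\infty$ & $\EE[(\log^+\xi)^{1/\gamma}]<\infty$
\end{tabular}
\end{center}
Under the assumptions of \cite{BNPR} on $\eta$, the first moment can thus be replaced by a moment of order $1/3$, and by no smaller one.

That uniqueness needs a tail condition at all is perhaps unexpected. We construct non-zero stationary solutions of
\begin{equation}\label{hom}
X_t'=-X_t+\sum_{k\ge1}\mu_kX_{t-k},
\end{equation}
with an absolutely convergent series, where the $\mu_k\ge0$ are as small and decay as fast as we please.

A heuristic explanation of the conditions runs as follows. The delay term resembles a series $\sum_k a_k\xi_k$ of dependent copies of $\xi$, with $\sum_ka_kw(k)<\infty$. From $\xi_k$ remove the largest values, of total probability $r_k$, until the mean of the rest is $O(w(k))$. The series converges if $\sum_kr_k<\infty$, and this is the condition for uniqueness. For existence one must also account for a shock being passed on in several short steps, which replaces $w$ by a submultiplicative minorant $\widetilde w$. When $\sum_kr_k=\infty$, rare large values in the remote past can feed an almost constant input into the present. We use this input to cancel the error of an approximate solution of \eqref{hom}, and then repeat.

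Several ingredients are not new. The kernel of the solution is the whole-line resolvent of Volterra theory \cite{GLS}, and its decay comes from the weighted Wiener lemma \cite{GRS}. Solutions are identified by variation of constants, as in \cite{BNPR,GK}. Building a stationary solution of a homogeneous equation by corrections on ever sparser sets is in the spirit of Weiss's translation-invariant random entire functions \cite{Weiss}, whose tails are studied in \cite{BGLS}. The correction step used here is different.

Section~\ref{notation} fixes notation and Section~\ref{results} states the main results. Section~\ref{examples} works out the standard moment scales and the application to MCARMA processes. The proofs are in Section~\ref{proofs}.

\section{Notation}\label{notation}

For a vector or matrix, $|\cdot|$ is the sum of the absolute values of the entries. For a matrix measure $\mu$ we put $|\mu|=\sum_{i,j}|\mu_{ij}|$ and
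\[
\mu*\phi(t)=\int\mu(dv)\,\phi(t-v),\qquad \phi*\mu(t)=\int\phi(t-v)\,\mu(dv).
\]
The Fourier transform is $\FF[\mu](y)=\int e^{iyu}\mu(du)$. A function $\phi$ is identified with $\phi(u)\,du$, so two functions are convolved in the usual way.

A \emph{weight} is a non-decreasing function $w:[0,\infty)\to[1,\infty)$. A measure $\mu$ has a \emph{$w$-moment} if $\|\mu\|_w:=\int w(|u|)\,|\mu|(du)<\infty$. For sequences, $\|c\|_w=\sum_k|c_k|w(|k|)$. A weight is \emph{submultiplicative} if $w(u+v)\le w(u)w(v)$, and \emph{subexponential} if in addition $\log w(u)=o(u)$ as $u\to\infty$. Every weight gives rise to the submultiplicative weight
\begin{equation}\label{wtilde}
\widetilde w(u)=\inf\Big\{\prod_{i=1}^m2w(u_i):\ m\ge1,\ u_i\ge0,\ u_1+\dots+u_m\ge u\Big\}.
\end{equation}
Always $\widetilde w\le2w$. If $w$ is submultiplicative, then also $\widetilde w\ge w$.

All processes are indexed by $\RR$, measurable, and have almost surely locally integrable paths. Recall that the joint laws of Lebesgue integrals of such a process are determined by its finite dimensional distributions. A \emph{noise} is an $\RR^n$-valued process $Z$ with stationary increments and $Z_0=0$. For a process $Y$ put
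\[
[Y]_k=\int_k^{k+1}|Y_t|\,dt\quad(k\in\ZZ),\qquad S(Y)=\int_{-1}^1|Y_t|\,dt .
\]
The integrable noises of \cite{BNPR} have $\EE[S(Z)]<\infty$, by \cite[Corollary~A.3]{QOU}. We call $Y$ \emph{$w$-tempered} if $\sum_{k\in\ZZ}c_k[Y]_k<\infty$ almost surely for each non-negative sequence $c$ with $\|c\|_w<\infty$.

Throughout, $\xi$ is a random variable with values in $[0,\infty)$. For a noise or a stationary process $Y$ we write $Y\preceq\xi$ if, for some $C>0$,
\[
\PP(S(Y)>Cx)\le C\,\PP(\xi>x)\qquad\text{for all }x>0 .
\]
Let $\xi^*(r)=\inf\{x\ge0:\PP(\xi>x)\le r\}$. If $V$ is uniform on $(0,1)$, then $\xi^*(V)$ has the law of $\xi$. The trimmed mean and its inverse are
\[
M(r)=\int_r^1\xi^*(v)\,dv,\qquad \pi(\lambda)=\operatorname{Leb}\{r\in(0,1):M(r)>\lambda\}.
\]
We say that $\xi$ satisfies \emph{condition $T(w)$} if
\begin{equation}\label{T}
\int_0^\infty\pi(Cw(u))\,du<\infty\qquad\text{for some }C\ge1 .
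\end{equation}
The integral is the area of $\{(r,u):M(r)>Cw(u)\}$. By monotonicity it may be replaced by a sum over $u\in\NN=\{1,2,\dots\}$.

\section{Stochastic delay differential equations}\label{results}

A process $X$, possibly defined on an extension of the probability space of $Z$, is a \emph{solution} of \eqref{msdde} if the functions $|\eta_{ij}|*|X^j|$ are almost surely locally integrable and
\[
X_t-X_s=\int_s^t\eta*X(u)\,du+Z_t-Z_s
\]
almost surely for each $s<t$. Thus we only ask that the integrals in the equation converge absolutely. Uniqueness is understood up to modification.

Let $\DD(w)$ be the set of real $n\times n$ matrix measures $\eta$ on $[0,\infty)$ that have a $w$-moment and satisfy $\det h(iy)\ne0$ for all $y\in\RR$. For such $\eta$ there is an integrable right-continuous kernel $g$ with $\FF[g](y)=h(iy)^{-1}$. It jumps by $I_n$ at the origin and is otherwise absolutely continuous with derivative $\dot g:=\eta*g$ (Proposition~\ref{kernel}). For integers $N>|t|$ we define, by integration by parts,
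\begin{equation}\label{parts}
\int_{-N}^Ng(t-u)\,dZ_u=Z_t+g(t-N)Z_N-g(t+N)Z_{-N}+\int_{-N}^N\dot g(t-u)Z_u\,du .
\end{equation}
The candidate solution is the moving average
\begin{equation}\label{MA}
X_t=\int_\RR g(t-u)\,dZ_u,
\end{equation}
by which we mean the limit in probability of \eqref{parts} as $N\to\infty$.

\begin{theorem}\label{main}
Let $n\ge1$, let $w$ be any weight, and let $\xi$ be any non-negative random variable.
\begin{enumerate}[(a)]
\item \emph{(Existence.)} Equation \eqref{msdde} has a stationary solution for every $\eta\in\DD(w)$ and every noise $Z\preceq\xi$ if and only if $\xi$ satisfies $T(\widetilde w)$.

In that case \eqref{MA} is well defined and is the unique $w$-tempered stationary solution. If moreover $\det h(z)\ne0$ for $\Real z\le0$, then $X_t$ is determined by the increments of $Z$ up to time $t$.
\item \emph{(Uniqueness.)} Equation \eqref{msdde} has at most one stationary solution $X\preceq\xi$ for every $\eta\in\DD(w)$ and every noise $Z$ if and only if $\xi$ satisfies $T(w)$.

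In that case every stationary process $X\preceq\xi$ is $w$-tempered.
\end{enumerate}
For submultiplicative $w$ the two conditions coincide.
\end{theorem}

To apply (a) to a given noise, take $\xi=S(Z)$. If $T(\widetilde w)$ fails, (a) provides an equation with no stationary solution of any kind. The necessity in (b) comes from the following more precise result.

\begin{theorem}\label{nonunique}
Let $a_k\ge0$, $k\in\NN$, satisfy $\sum_ka_k\le1/2$ and $\sum_k\EE[1\wedge a_k\xi]=\infty$. Then there are numbers $0\le\mu_k\le a_k$ and a real stationary process $X\preceq\xi$ with smooth paths and $\PP(X_0\ne0)>0$ which solves \eqref{hom}. Almost surely, the series in \eqref{hom} converges absolutely and locally uniformly.
\end{theorem}

\begin{remark}
A suitable $\xi$ exists whenever infinitely many $a_k$ are positive. Indeed, choose a positive, strictly decreasing subsequence $(a_{k_j})$ and let $\xi=1/a_{k_j}$ with probability $1/(j(j+1))$. So no upper bound on the decay of $\eta$, short of bounded support, ensures uniqueness among all stationary processes. Uniqueness in law fails too. For Brownian noise, adding an independent copy of the above $X$ to the Gaussian solution gives a stationary solution with a different law.
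\end{remark}

Theorem~\ref{nonunique} relies on irregular decay of $\eta$. Call $\eta$ \emph{almost decreasing} if there is $C\ge1$ such that
\begin{equation}\label{ad}
|\eta_{ij}|([v,v+1])\le C\,|\eta_{ij}|([u-C,u+C])\qquad\text{for all $i,j$ and }0\le u\le v .
\end{equation}
Measures with bounded support have this property.

\begin{theorem}\label{identify}
Let $\eta\in\DD(w)$ for some weight $w$, let $Z$ be any noise, and let $X$ be a stationary solution of \eqref{msdde}. If $X$ is $w$-tempered, or if $\eta$ is almost decreasing, then \eqref{MA} holds almost surely for each $t$. In particular, for almost decreasing $\eta\in\DD(1)$ there is at most one stationary solution, with no assumption on the tails of $X$ or $Z$.
\end{theorem}

\begin{remark}
Like the theorem of \cite{BNPR}, Theorem~\ref{main} concerns all delay measures with a given moment. A particular $\eta$ may decay faster than $w$ requires and then tolerate heavier tails. We do not claim a criterion for each single pair $(\eta,Z)$.
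\end{remark}

\section{Examples and further results}\label{examples}

\subsection{Moment scales}

\begin{example}[Polynomial moments]\label{poly}
Let $w(u)=(1+u)^s$ with $s>0$, and put $q=1/s$. This weight is submultiplicative, and $T(w)$ says that $\int_0^1M(r)^q\,dr<\infty$. With $d_j=2^{-j}\xi^*(2^{-j})$ we have
\[
\tfrac12d_{j-1}\le M(2^{-j})\le\sum_{i=1}^jd_i,\qquad
\Big(\sum_{i=1}^jd_i\Big)^q\le C_q\sum_{i=1}^j2^{(j-i)/2}d_i^q .
\]
Hence $T(w)$ is equivalent to $\sum_j2^{-j}d_j^q<\infty$, that is, to the finiteness of
\[
\int_0^1(r\xi^*(r))^q\,dr=\frac q{q+1}\int_0^\infty x^{q-1}\PP(\xi>x)^{q+1}\,dx .
\]
This is membership of the Lorentz space $L^{1/(1+s),\,1/s}$. By Markov's inequality it holds if $\EE[\xi^{1/(1+s)}]<\infty$. For $s=2$, as assumed in \cite{BNPR}, the exact condition for both existence and uniqueness is
\[
\int_1^\infty x^{-1/2}\,\PP(\xi>x)^{3/2}\,dx<\infty .
\]
If $\PP(\xi>x)\sim x^{-1/3}(\log x)^{-\beta}$, it holds precisely when $\beta>2/3$.
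\end{example}

At the endpoint $w\equiv1$, the condition is $\EE[\xi]<\infty$. So if $\eta$ is only assumed finite, both existence and uniqueness can fail under every non-integrable tail bound.

\begin{example}[Exponential moments]\label{expo}
Let $w(u)=\exp(\delta u^\gamma)$ with $\delta,\gamma>0$. Since $r\xi^*(2r)\le M(r)\le\xi^*(r)$ for $r<1/2$, condition $T(w)$ is equivalent to $\EE[(\log^+\xi)^{1/\gamma}]<\infty$. For $\gamma\le1$ the weight is submultiplicative, so this is also the condition for existence. For $\gamma>1$ we have $2w(u)\ge e^{\lambda u}$ for some $\lambda>0$, and hence $e^{\lambda u}\le\widetilde w(u)\le(2w(1))^{u+1}$. The condition for existence is then $\EE[\log^+\xi]<\infty$, which is strictly stronger than the one for uniqueness.
\end{example}

\subsection{Relations to MCARMA processes}

Let $P$ and $Q$ be real $n\times n$ matrix polynomials of degrees $p>q$ with leading coefficients $I_n$. Assume that $\det P(iy)\ne0$ for real $y$ and $\det Q(z)\neq0$ for $\Real z\ge0$. Put $m=p-q$, and choose $R(z)=I_nz^m+\sum_{j<m}C_jz^j$ so that $QR-P$ has degree less than $q$. Define $f$ and $\tilde g$ by
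\[
\FF[f](y)=R(-iy)-Q(-iy)^{-1}P(-iy),\qquad\FF[\tilde g](y)=P(-iy)^{-1}Q(-iy).
\]
As in \cite[Section~4.2]{BNPR}, the equation
\begin{equation}\label{CAR}
dX^{(m-1)}_t=\Big(-\sum_{j=0}^{m-1}C_jX_t^{(j)}+\int_0^\infty f(u)X_{t-u}\,du\Big)dt+dZ_t
\end{equation}
is read as an MSDDE for the vector $(X,X^{(1)},\dots,X^{(m-1)})$ with noise $(0,\dots,0,Z)$.

\begin{corollary}\label{carma}
Let $Z$ be a noise with $\EE[\log^+S(Z)]<\infty$. Then the MCARMA process $X_t=\int_\RR\tilde g(t-u)\,dZ_u$ is well defined, and it is the only stationary solution of \eqref{CAR}.
\end{corollary}

This removes integrability from both the existence and the uniqueness part of \cite[Theorem~4.8]{BNPR}. A L\'evy process satisfies the assumption as soon as $\EE[\log^+|Z_1|]<\infty$, because $\sup_{|t|\le1}|Z_t|$ then has a logarithmic moment \cite[Theorem~25.18]{Sato}. That is the condition under which L\'evy-driven MCARMA processes are defined in \cite{MSt}. Recovery of a L\'evy noise by state space methods is treated in \cite{BS}.

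\section{Proofs and auxiliary results}\label{proofs}

We begin with a dual form of condition $T(w)$. The function
\[
\psi(t)=\EE[1\wedge t\xi]=\int_0^11\wedge t\xi^*(r)\,dr,\qquad t\ge0,
\]
is concave and non-decreasing with $\psi(0)=0$. Convergence of $\sum_k\psi(a_k)$ is therefore unaffected when $a$ is multiplied by a positive constant.

\begin{lemma}\label{dual}
\begin{enumerate}[(i)]
\item For $\lambda>0$ and $t\ge0$,
\[
\min\{\pi(\lambda),\lambda t\}\le\psi(t)\le\pi(\lambda)+\lambda t .
\]
For each $\lambda$ the upper bound is attained at some $t$.
\item If $T(w)$ holds, then $\sum_k\psi(c_k)<\infty$ for all $c\ge0$ with $\|c\|_w<\infty$. Moreover, if $Y\preceq\xi$ and the variables $\zeta_k$, $k\in\ZZ$, all have the law of $S(Y)$, then $\sum_kc_k\zeta_k<\infty$ almost surely.
\item If $T(w)$ fails, there is a non-increasing sequence $(a_k)_{k\ge1}$ of positive numbers with $\sum_ka_k\le1/2$, $\|a\|_w<\infty$ and $\sum_k\psi(a_k)=\infty$.
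\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r=\pi(\lambda)$. Then $M(r)\le\lambda$, with equality if $r>0$. Hence $\psi(t)\le r+tM(r)\le r+\lambda t$. If $r=0$, the bound is attained at $t=0$ and the lower bound is trivial. If $r>0$, then $\xi^*(r)>0$ and the bound is attained at $t_0=1/\xi^*(r)$. Consequently $\psi(t)\ge r$ for $t\ge t_0$, and by concavity $\psi(t)\ge\lambda t$ for $t\le t_0$.

(ii) Apply the upper bound with $t=c_k$ and $\lambda=Cw(|k|)$, and sum over $k$. The second claim follows since $\EE[1\wedge c_k\zeta_k]\le C'\psi(C'c_k)$, where $C'$ is the constant in $Y\preceq\xi$.

(iii) Fix $m\ge1$ and choose $t_k$ with $\psi(t_k)=\pi(2^mw(k))+2^mw(k)t_k$. These terms are at most $1$ and have infinite sum. So there are finite sets $F_m\subset\NN$, arbitrarily far out, with $1\le\sum_{k\in F_m}\psi(t_k)\le2$. For such a set, $\sum_{k\in F_m}w(k)t_k\le2^{1-m}$. Choose $F_1,F_2,\dots$ disjoint, let $a_k$ be the corresponding $t_k$ on $F_m$, and let $a_k=0$ elsewhere. Then $\|a\|_w\le2$ and $\sum_k\psi(a_k)=\infty$. Listing the positive terms in non-increasing order does not increase $\|a\|_w$, as $w$ is non-decreasing. Finally divide by $4$.
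\end{proof}

For a subexponential weight $w$, let $\WW_w$ be the class of Borel functions $\phi$ with
\[
\sum_{k\in\ZZ}w(|k|)\sup_{[k,k+1]}|\phi|<\infty .
\]
By submultiplicativity, $\WW_w$ is preserved by convolution with measures that have a $w$-moment. The next result is essentially classical \cite{GRS,GLS}. We derive it from Wiener's lemma: if $d\in L^1$ is scalar and $1+\FF[d]$ has no real zeros, then $\delta_0+d$ has a convolution inverse $\delta_0+d_1$ with $d_1\in L^1$.

\begin{proposition}\label{kernel}
Let $w$ be subexponential (for instance $w\equiv1$) and let $\eta\in\DD(w)$. There is a real $g\in\WW_w$ with $\FF[g](y)=h(iy)^{-1}$. The function $\dot g=\eta*g$ lies in $\WW_w$ and equals $g*\eta$ almost everywhere, and
\begin{equation}\label{gincr}
g(t)-g(s)=\one_{(s,t]}(0)I_n+\int_s^t\dot g(u)\,du,\qquad s<t .
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\|d\|_w<\infty$ implies $\|d_1\|_w<\infty$ in Wiener's lemma. Truncate $d_1$ to a compactly supported $d_2$ such that $(\delta_0+d)*(\delta_0+d_2)=\delta_0-r$ with $\|r\|_{L^1}<1$. Note that $\|r\|_w<\infty$. Split $r=r_1+r_2$, where $r_1=r\one_{[-L,L]}$ and $L$ is so large that $\|r_1\|_{L^1}+\|r_2\|_w<1$. The binomial formula gives
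\[
\|r^{*m}\|_w\le w(mL)\big(\|r_1\|_{L^1}+\|r_2\|_w\big)^m ,
\]
which is summable in $m$. Thus $\delta_0+d_1=(\delta_0+d_2)*\sum_{m\ge0}r^{*m}$ has a $w$-moment.

Now let $g_0(t)=e^{-t}\one_{[0,\infty)}(t)$, which lies in $\WW_w$, and let $\kappa=g_0*(I_n\delta_0+\eta)$. Then
\[
h(iy)=(1-iy)\big(I_n-\FF[\kappa](y)\big).
\]
The determinant of $I_n-\FF[\kappa]$ has no zeros and is of the form $1+\FF[d]$ with $\|d\|_w<\infty$. By Cramer's rule, $(I_n-\FF[\kappa])^{-1}=I_n+\FF[\rho]$ for a function $\rho$ with $\|\rho\|_w<\infty$, and $\rho$ is real because $\kappa$ is. Put $g=g_0I_n+g_0*\rho$. Then $g\in\WW_w$, $\FF[g](y)=h(iy)^{-1}$, and \eqref{gincr} holds with $\rho-g$ in place of $\dot g$. Finally,
\[
\FF[\rho-g](y)=-iy\,h(iy)^{-1}-I_n=\FF[\eta](y)h(iy)^{-1}=h(iy)^{-1}\FF[\eta](y),
\]
so $\rho-g=\eta*g=g*\eta$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{identify}]
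Fix $t$ and put $\gamma_l=\sup_{u\in[l,l+1]}|g(t-u)|$. Proposition~\ref{kernel}, applied with the weight $1$, gives $\sum_{l\in\ZZ}\gamma_l<\infty$.

The process $X-Z$ has an absolutely continuous modification with derivative $\eta*X$. By \eqref{gincr} and integration by parts, almost surely,
\[
\int_{-N}^Ng(t-u)\,dX_u=\int_{-N}^Ng(t-u)\,dZ_u+\int_{-N}^Ng(t-u)\,\eta*X(u)\,du .
\]
Since $\eta$ is concentrated on $[0,\infty)$ and $g*\eta=\dot g$ almost everywhere, the last integral equals
\begin{align*}
\int_{-N}^N\dot g(t-u)X_u\,du&+\int_{-N}^Ng(t-u)\,\eta*(X\one_{(-\infty,-N]})(u)\,du\\
&-\int_N^\infty g(t-u)\,\eta*(X\one_{(-N,N]})(u)\,du .
\end{align*}
Comparing with \eqref{parts} for $X$, we obtain
\[
\Big|X_t-\int_{-N}^Ng(t-u)\,dZ_u\Big|\le|g(t-N)||X_N|+|g(t+N)||X_{-N}|+B(-N)+B(N),
\]
where
\[
B(s)=\sum_{i,j}\int_s^\infty|g(t-u)|\;|\eta_{ij}|*(|X^j|\one_{(-\infty,s]})(u)\,du,\qquad s\in\ZZ .
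\]
The first two terms tend to $0$ in probability, because $X$ is stationary and $g$ vanishes at $\pm\infty$. It remains to show that $B(s)\to0$ in probability as $|s|\to\infty$.

If $u\in[s+m,s+m+1]$ and $u-v\in[s-k-1,s-k]$, then $v\in[k+m,k+m+2]$. Hence
\[
B(s)\le\sum_{i,j}\sum_{k\ge0}c^{ij}_k(s)[X^j]_{s-k-1},\qquad
c_k^{ij}(s)=\sum_{m\ge0}\gamma_{s+m}|\eta_{ij}|([k+m,k+m+2]).
\]
By stationarity this upper bound has the same law as
\[
\bar B(s)=\sum_{i,j}\sum_{k\ge0}c^{ij}_k(s)[X^j]_{-k}.
\]
Since $w$ is non-decreasing,
\begin{equation}\label{csmall}
\|c^{ij}(s)\|_w\le3\sum_{m\ge0}\gamma_{s+m}\int_{[m,\infty)}w\,d|\eta|\longrightarrow0\qquad(|s|\to\infty).
\end{equation}
The limit holds because $\gamma$ is summable and the integrals are bounded and tend to $0$ as $m\to\infty$.

Suppose that $X$ is $w$-tempered. By \eqref{csmall}, every sequence with $|s|\to\infty$ has a subsequence $(s_l)$ with $\sum_l\sum_{i,j}\|c^{ij}(s_l)\|_w<\infty$. Then $\sum_l\bar B(s_l)<\infty$ almost surely. This proves that $\bar B(s)\to0$ in probability.

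Suppose instead that \eqref{ad} holds. Then $c_k^{ij}(s)\le2C\big(\sum_l\gamma_l\big)|\eta_{ij}|([k-C,k+C])$. By the definition of a solution,
\[
\sum_{k\ge0}|\eta_{ij}|([k-C,k+C])\,[X^j]_{-k}\le\int_{-C}^{C+1}|\eta_{ij}|*|X^j|(u)\,du<\infty
\]
almost surely. Each $c^{ij}_k(s)$ tends to $0$ by \eqref{csmall}, so $\bar B(s)\to0$ almost surely by dominated convergence.
\end{proof}

To construct solutions we split the noise by means of the jointly stationary processes
\[
U_t=\int_0^1(Z_t-Z_{t-u})\,du,\qquad\Delta_t=Z_t-Z_{t-1}.
\]
They satisfy
\begin{equation}\label{split}
Z_t-Z_s=U_t-U_s+\int_s^t\Delta_u\,du,\qquad [U]_k+[\Delta]_k\le3\zeta_k,
\end{equation}
where $\zeta_k=\int_{k-1}^{k+1}|Z_t-Z_k|\,dt$ has the law of $S(Z)$.

\begin{proposition}\label{construct}
Let $w$ be subexponential, let $\eta\in\DD(w)$ and $Z\preceq\xi$, and assume $T(w)$. Then
\begin{equation}\label{formula}
X=U+\dot g*U+g*\Delta
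\end{equation}
is a $w$-tempered stationary solution of \eqref{msdde}.
\end{proposition}

\begin{proof}
By \eqref{split} and Lemma~\ref{dual}(ii), $U$ and $\Delta$ are $w$-tempered. We need two facts about a $w$-tempered process $Y$.

First, if $\mu$ has a $w$-moment, then $|\mu|*|Y|$ is $w$-tempered, and in particular locally integrable. Indeed, for $c\ge0$,
\[
\sum_mc_m\big[|\mu|*|Y|\big]_m\le\sum_ld_l[Y]_l,\qquad d_l=\sum_k|\mu|([k,k+1))(c_{l+k}+c_{l+k+1}),
\]
and $\|d\|_w\le C\|\mu\|_w\|c\|_w$ by submultiplicativity.

Second, if $\phi\in\WW_w$, then $|\phi|*|Y|$ is almost surely locally bounded. Indeed, on $[m,m+1]$ it is at most $\sum_k[Y]_k\sup_{[m-k-1,m-k+1]}|\phi|$.

These facts show that $X$ is well defined and $w$-tempered and that its delay term converges. They also justify the uses of Fubini's theorem below. Stationarity is inherited from $(U,\Delta)$.

From \eqref{gincr} we get, for any $w$-tempered $Y$,
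\[
g*Y(t)-g*Y(s)=\int_s^t(Y+\dot g*Y)(u)\,du .
\]
Apply this to $Y=\Delta$. Apply it also to $Y=U$ and convolve the result with $\eta$. Since $\dot g=\eta*g$, this gives
\begin{align*}
g*\Delta(t)-g*\Delta(s)&=\int_s^t\Delta_u\,du+\int_s^t\eta*(g*\Delta)(u)\,du,\\
\dot g*U(t)-\dot g*U(s)&=\int_s^t\eta*(U+\dot g*U)(u)\,du .
\end{align*}
Adding these two identities and $U_t-U_s$, and using \eqref{split}, yields \eqref{msdde}.
\end{proof}

We turn to non-uniqueness. The next lemma turns divergence of $\sum_k\psi(a_k)$ into a weighted sum of rarely non-zero variables that is nearly constant.

\begin{lemma}\label{constant}
Let $K\subset\NN$, let $(a_k)_{k\in K}$ be non-negative and summable with $\sum_{k\in K}\psi(a_k)=\infty$, and let $\varepsilon\in(0,1)$. There are a finite set $F\subset K$, numbers $0\le\nu_k\le a_k$ for $k\in F$, and a bounded random variable $Y\ge0$ such that
\begin{equation}\label{Ytail}
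\PP(Y>\varepsilon x)\le\varepsilon\,\PP(\xi>x)\qquad\text{for all }x\ge0
\end{equation}
and, for independent copies $Y_k$ of $Y$,
\begin{equation}\label{Yconc}
\PP\Big(\Big|\sum_{k\in F}\nu_kY_k-1\Big|>\varepsilon\Big)\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Replace $\xi$ by $\varepsilon\xi\one_A$, where $A$ is an independent event of probability $\varepsilon$. The series still diverges. Instead of \eqref{Ytail} it now suffices that $Y$ be stochastically smaller than $\xi$.

Put $\delta=\varepsilon^3/2$. It is enough to find $F$, $\nu\le a$ and such a bounded $Y$ with
\begin{equation}\label{goal}
\sum_{k\in F}\PP(\nu_kY>1)\le\delta,\qquad \sigma:=\sum_{k\in F}\EE\big[\nu_kY\one_{\{\nu_kY\le1\}}\big]\ge1/\delta .
\end{equation}
Indeed, $\sum_k\nu_kY_k\one_{\{\nu_kY_k\le1\}}$ has mean $\sigma$ and variance at most $\sigma$, and it differs from the full sum with probability at most $\delta$. By Chebyshev's inequality the coefficients $\nu_k/\sigma\le a_k$ then satisfy \eqref{Yconc}, since $\delta+\delta/\varepsilon^2\le\varepsilon$.

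Let $q_k=\PP(a_k\xi>1)$, so that $\psi(a_k)=q_k+\EE[a_k\xi\one_{\{a_k\xi\le1\}}]$.

\emph{Case 1: $\sum_kq_k<\infty$.} The expectations then have infinite sum. Choose a finite set $F$ of indices with $a_k>0$, over which the $q_k$ sum to at most $\delta$ and the expectations sum to at least $1/\delta$. Take $\nu_k=a_k$ and $Y=\xi\one_{\{\xi\le\max_{k\in F}1/a_k\}}$.

\emph{Case 2: $\sum_kq_k=\infty$.} For $q_k>0$ define $j(k)\in\NN$ by $2^{-j(k)}<q_k\le2^{1-j(k)}$. Put $x_j=\xi^*(2^{-j})$, and note that $x_{j(k)}\ge1/a_k$. Choose $L\in\NN$ with $2^{1-L}(1+1/\delta)\le\delta$. The series $\sum_k2^{-j(k)}$ still diverges when $j(k)$ is restricted to a suitable residue class modulo $L$. So there is a finite set $F$, with all $j(k)$ in this class, such that
\[
1/\delta\le\sum_{k\in F}2^{-j(k)-1}\le1+1/\delta .
\]
Put $\nu_k=1/x_{j(k)}\le a_k$. With $V$ uniform on $(0,1)$, let $Y=x_j$ if $V\in(2^{-j-1},2^{-j}]$ for some $j\in j(F)$, and let $Y=0$ otherwise. Then $Y$ is bounded and $Y\le\xi^*(V)$.

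We have $\nu_kY=1$ with probability at least $2^{-j(k)-1}$, so $\sigma\ge1/\delta$. The event $\nu_kY>1$ forces $V\le2^{-j(k)-L}$, and these probabilities sum to at most $2^{1-L}(1+1/\delta)\le\delta$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
A sequence $\nu$ is identified with the measure $\sum_k\nu_k\delta_k$. We construct deterministic sequences $\nu^0,\nu^1,\dots$ with disjoint finite supports and $0\le\nu^m\le a$, together with random smooth functions $y_0,y_1,\dots$. Each $y_m$ will vanish within distance $1/4$ of $\ZZ$ and have a deterministic integer period. It and each of its derivatives will have a deterministic bound. Write
\[
\mu^m=\sum_{j\le m}\nu^j,\qquad x_m=\sum_{j\le m}y_j,\qquad E_m=x_m'+x_m-\mu^m*x_m .
\]
The error $E_m$ inherits the properties just listed. Start with $\nu^0=0$ and a deterministic $1$-periodic function $y_0\not\equiv0$ of this kind with $0\le y_0\le1$.

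\emph{The inductive step.} Let $m\ge1$. Let $p\in\NN$ be a common period of $y_0,\dots,y_{m-1}$, and let $H\ge1$ be a deterministic bound for $|E_{m-1}|$ and $\sum_{j<m}|y_j|$. Choose $N\in\NN$ such that $\mu^{m-1}$ is supported in $[1,N]$ and $\sum_{k>N}a_k\le2^{-m}/H$. For some integer $r$, the series $\sum_k\psi(a_k)$ diverges over
\[
K=\{k>N:k\equiv r\bmod p\}.
\]
Apply Lemma~\ref{constant} with this $K$ and $\varepsilon=2^{-m}/(H(N+1))$, and call the resulting sequence $\nu^m$.

Let $p'$ be a multiple of $p$ that exceeds every element of the support of $\nu^m$. Let $(Y^m_k)_{k\in\ZZ}$ be the $p'$-periodic extension of $p'$ independent copies of $Y$, taken independent of all earlier choices. Define
\[
y_m(t)=E_{m-1}(t+r)\,Y^m_{\lfloor t\rfloor}.
\]
This function has the required properties. In particular it is smooth, because $E_{m-1}$ vanishes near $\ZZ$. For $k\in K$ we have $E_{m-1}(t-k+r)=E_{m-1}(t)$. Hence, on $[0,1)$,
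\begin{equation}\label{cancel}
\nu^m*y_m=\sigma_mE_{m-1},\qquad\nu^m*|y_m|=\sigma_m|E_{m-1}|,\qquad\text{where }\sigma_m=\sum_k\nu_k^mY^m_{-k}.
\end{equation}
Let $G_m$ be the event that $Y^m_0=Y^m_{-1}=\dots=Y^m_{-N}=0$ and $|\sigma_m-1|\le\varepsilon$. By \eqref{Ytail} with $x=0$ and by \eqref{Yconc},
\[
\PP(G_m^c)\le(N+2)\varepsilon\le2^{1-m}.
\]
On $G_m$ the following hold throughout $[0,1)$:
\begin{equation}\label{good}
y_m=0,\qquad\mu^{m-1}*|y_m|=0,\qquad\nu^m*\sum_{j<m}|y_j|\le2^{-m}.
\end{equation}
Together with \eqref{cancel} they give, on the same event and interval,
\begin{equation}\label{error}
|E_m|=|(1-\sigma_m)E_{m-1}-\nu^m*x_{m-1}|\le\varepsilon H+2^{-m}\le2^{1-m}.
\end{equation}

\emph{Passing to the limit.} By the Borel--Cantelli lemma, almost surely $G_m$ occurs for all large $m$. So $x=\sum_my_m$ is a finite sum on $[0,1)$. For large $m$, \eqref{cancel}--\eqref{error} show that on this interval
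\[
\sum_{\max\{i,j\}=m}\nu^i*|y_j|\le2^{-m}+2|E_{m-1}|\le9\cdot2^{-m}.
\]
Put $\mu=\sum_m\nu^m$, so that $0\le\mu\le a$. It follows that $\sum_k\mu_k|x(t-k)|$ converges uniformly on $[0,1)$ and that $\mu^m*x_m\to\mu*x$ there. Since $E_m\to0$, the function $x$ solves \eqref{hom} on $[0,1)$.

Shifting all the sequences $Y^m$ by one step preserves their joint law and shifts every $y_m$ by one unit. Hence the above conclusions hold almost surely on every interval $[k,k+1)$, and the law of $x$ is invariant under integer shifts. If $\theta$ is independent and uniform on $(0,1)$, then $X_t=x(t+\theta)$ is a smooth stationary solution of \eqref{hom}.

\emph{Non-triviality and tails.} We have $\PP(Y_0^m\ne0)\le2^{-m-1}$. So $x=y_0$ on $[0,1)$ with probability at least $1/2$, and therefore $\PP(X_0\ne0)>0$. By \eqref{Ytail}, for $m\ge1$ and $v>0$,
\[
\PP\Big(\sup_{[0,1)}|y_m|>2^{-m}v\Big)\le\PP(Y^m_0>\varepsilon v)\le2^{-m}\PP(\xi>v).
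\]
Summing over $m$ gives $\PP(\sup_{[0,1)}|x|>1+v)\le\PP(\xi>v)$. Thus $\PP(S(X)>6v)\le3\PP(\xi>v)$ for $v\ge1$. The assumptions force $\xi$ to be unbounded, so $\PP(\xi>1)>0$, and enlarging the constant covers $v<1$. Hence $X\preceq\xi$.
\end{proof}

The last auxiliary result supplies the obstruction to existence. Let $(\xi_k)_{k\in\ZZ}$ be independent copies of $\xi$, and let $\theta$ be independent of them and uniform on $(0,1)$. Let $Z^\xi$ be the real step process with $Z_0^\xi=0$ that jumps by $\xi_k$ at time $k+\theta$. It is a noise, and $Z^\xi\preceq\xi$ because $S(Z^\xi)\le\xi_{-1}+\xi_0$.

\begin{lemma}\label{obstruction}
Let $(a_k)_{k\ge1}$ be non-negative and non-increasing with $\sum_ka_k\le1/2$, and let $\eta=-\delta_0+\sum_ka_k\delta_k$. Then $\eta\in\DD(1)$, and the numbers $b_k=\inf_{[k,k+1)}g$ satisfy
\begin{equation}\label{renewal}
b_0\ge\frac13,\qquad b_k\ge\frac18\sum_{i=1}^ka_ib_{k-i}\quad(k\ge1).
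\end{equation}
If \eqref{msdde} with noise $Z^\xi$ has a stationary solution, then $\sum_{k\ge0}\psi(b_k)<\infty$.
\end{lemma}

\begin{proof}
We have $|h(iy)|\ge|1-iy|-1/2>0$. With $g_0$ as in the proof of Proposition~\ref{kernel}, $g=\sum_{m\ge0}g_0^{*(m+1)}*a^{*m}$ in $L^1$. By right-continuity, $g$ vanishes on $(-\infty,0)$ and $g\ge g_0$. So $b_0\ge e^{-1}$. Since $\dot g=-g+a*g$, for $k\ge1$ and $t\in[k,k+1)$ we have
\[
g(t)=e^{-(t-k+1)}g(k-1)+\int_{k-1}^te^{-(t-u)}a*g(u)\,du\ge e^{-2}\Big(b_{k-1}+\sum_{i=1}^{k-1}a_ib_{k-1-i}\Big).
\]
As $1\ge a_1\ge a_2\ge\cdots$, this proves \eqref{renewal}.

The measure $\eta$ is almost decreasing, with $C=2$. By Theorem~\ref{identify}, any stationary solution is therefore given by \eqref{MA}. For a step process, \eqref{parts} is a sum over the jumps, and so
\[
X_0=\sum_{k\ge0}g(k+1-\theta)\,\xi_{-k-1}\ge\sum_{k\ge0}b_k\,\xi_{-k-1}
\]
almost surely. The last series is thus finite, and the three-series theorem gives $\sum_k\psi(b_k)<\infty$.
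\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the necessity statements it suffices to consider $n=1$. Indeed, a scalar equation is the first coordinate of the system with delay measure $\operatorname{diag}(\eta,-\delta_0,\dots,-\delta_0)$ and noise $(Z,0,\dots,0)$.

\emph{Part (b).} If $T(w)$ holds, every stationary $X\preceq\xi$ is $w$-tempered by Lemma~\ref{dual}(ii), and Theorem~\ref{identify} gives uniqueness. If $T(w)$ fails, apply Theorem~\ref{nonunique} to the sequence of Lemma~\ref{dual}(iii). The measure $-\delta_0+\sum_k\mu_k\delta_k$ lies in $\DD(w)$. With $Z=0$ the equation has the two stationary solutions $0$ and $X$, both $\preceq\xi$.

\emph{Sufficiency in (a).} Assume $T(\widetilde w)$. We claim that there is a subexponential weight $w'\le\widetilde w$ for which $T(w')$ holds. By subadditivity, $u^{-1}\log\widetilde w(u)$ converges to its infimum $\lambda\ge0$. If $\lambda=0$, take $w'=\widetilde w$.

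If $\lambda>0$, then $e^{\lambda u}\le\widetilde w(u)\le\widetilde w(1)^{u+1}$, so $T(\widetilde w)$ implies $\int_0^1\log^+M(r)\,dr<\infty$. By the de la Vall\'ee-Poussin lemma there is a convex increasing function $G$ with $G(0)=0$, $G(x)/x\to\infty$ and $\int_0^1G(\log^+M(r))\,dr<\infty$. Adding $x/\lambda$, we may assume $G(x)\ge x/\lambda$. Then $G^{-1}$ is concave, vanishes at $0$, is $o(u)$, and is at most $\lambda u$. Hence $w'=\exp(G^{-1})$ is subexponential and $w'\le\widetilde w$. The area of $\{M(r)>w'(u)\}$ is the last integral, so $T(w')$ holds.

Since $w'\le2w$, every $\eta\in\DD(w)$ lies in $\DD(w')$. Proposition~\ref{construct} gives a stationary solution which is $w'$-tempered, and hence $w$-tempered. By Theorem~\ref{identify} it equals \eqref{MA} and is the only such solution. If $\det h(z)\ne0$ for $\Real z\le0$, then $g$ vanishes on $(-\infty,0)$ by \cite[Proposition~5.1(iv)]{BNPR}, which uses no moment of $\eta$. In that case \eqref{formula} involves only increments of $Z$ up to time $t$.

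\emph{Necessity in (a).} Assume that stationary solutions exist as stated. If $T(w)$ failed, we could apply Lemma~\ref{obstruction} to the sequence of Lemma~\ref{dual}(iii). Then \eqref{renewal} gives $b_k\ge a_k/24$, which contradicts $\sum_k\psi(b_k)<\infty$. So $T(w)$ holds. If $w$ is bounded this is the same as $T(\widetilde w)$, so assume that $w$ is unbounded.

For $j,k\in\NN$ put
\[
n_j=\max\big(\{1\}\cup\{l\in\NN:w(l)\le2^j\}\big),\qquad a_k=\sum_{j\ge1}\frac{4^{-j}}{n_j}\one_{\{k\le n_j\}} .
\]
The sequence $a$ is non-increasing with sum $1/3$, and $\|a\|_w\le\sum_j4^{-j}\max\{w(1),2^j\}<\infty$. Let $b$ be as in Lemma~\ref{obstruction}, and put $\beta_k=\min_{1\le l\le k}b_l>0$. By that lemma, $\sum_k\psi(\beta_k)<\infty$.

We first show that
\begin{equation}\label{beta}
3k\beta_k\ge2^{-12jk/n_j}\qquad\text{whenever }k\ge n_j .
\end{equation}
Write $N=n_j$ and $\alpha=4^{-j}/8$. By \eqref{renewal}, $b_l\ge(\alpha/N)\sum_{i=1}^Nb_{l-i}$ for $l\ge1$, where terms with negative index are zero. We claim that for all $m\ge0$,
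\[
b_l\ge\frac{\alpha}{3N}\Big(\frac\alpha2\Big)^m\qquad\text{for }1\le l\le N+m\lceil N/2\rceil .
\]
For $m=0$ this follows from $b_0\ge1/3$. If $l$ is in the range for $m+1$ but not in the range for $m$, then at least $N/2$ of the indices $l-N,\dots,l-1$ are in the range for $m$. This gives the induction step. For $k\ge N$ and $m=\lfloor2k/N\rfloor-1$ the range contains $1,\dots,k$. Hence $3k\beta_k\ge(\alpha/2)^{2k/N}$, and \eqref{beta} follows from $\alpha/2\ge2^{-6j}$.

Next we show that
\begin{equation}\label{compare}
\widetilde w(24k)\ge\min\Big\{w(k),\frac1{3k\beta_k}\Big\},\qquad k\ge2 .
\end{equation}
Let $u_1+\dots+u_m\ge24k$ and put $j_i=\lfloor\log_2(2w(u_i))\rfloor\ge1$. Then $w(u_i)\le2^{j_i}\le2w(u_i)$, and in particular $u_i\le n_{j_i}+1\le2n_{j_i}$. Among the $j_i$ choose one, $j$, that minimizes $j_i/n_{j_i}$. Then
\[
\log_2\prod_i2w(u_i)\ge\sum_ij_i\ge\max\Big\{j,\ \frac{j}{n_j}\sum_i\frac{u_i}2\Big\}\ge\max\Big\{j,\frac{12jk}{n_j}\Big\}.
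\]
If $n_j\ge k$, the product is at least $2^j\ge w(k)$. Otherwise it is at least $1/(3k\beta_k)$ by \eqref{beta}. In view of \eqref{wtilde}, this proves \eqref{compare}.

Finally, Lemma~\ref{dual}(i) gives
\[
\psi(\beta_k)\ge\min\Big\{\pi\Big(\frac1{3k\beta_k}\Big),\frac1{3k}\Big\}.
\]
The sequence $\psi(\beta_k)$ is non-increasing and summable, so $k\psi(\beta_k)\to0$. Hence $\pi(1/(3k\beta_k))\le\psi(\beta_k)$ for all large $k$. With $C\ge1$ the constant in $T(w)$, \eqref{compare} now yields
\[
\pi(C\widetilde w(24k))\le\pi(Cw(k))+\psi(\beta_k)
\]
for large $k$. The right-hand side is summable, and $T(\widetilde w)$ follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{carma}]
The rational function $Q^{-1}(QR-P)$ vanishes at infinity and has its poles in $\Real z<0$. So $f$ vanishes on $(-\infty,0)$, and on $[0,\infty)$ its entries are exponential polynomials that decay exponentially. Each entry of the delay measure $\eta$ of \eqref{CAR} is a multiple of $\delta_0$ plus a density $\phi$ of this kind, possibly zero. In particular $\eta$ has an exponential moment.

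The translates $\phi(u+\cdot)$, $u\ge0$, span a finite dimensional space of bounded real analytic functions on $[0,\infty)$. On this space the supremum norm and the $L^1[0,1]$ norm are equivalent. Thus $\sup_{v\ge u}|\phi(v)|\le C\int_u^{u+1}|\phi|$ for all $u\ge0$, and $\eta$ is almost decreasing.

Put $z=-iy$. Written in blocks, the system $h(iy)x=(0,\dots,0,v)$ says that $x_{j+1}=zx_j$ for $j<m$ and
\[
v=\big(R(z)-\FF[f](y)\big)x_1=Q(z)^{-1}P(z)x_1 .
\]
Hence $h(iy)$ is invertible, and block $(1,m)$ of $g$ is $\tilde g$. Existence and the moving average form now follow from Theorem~\ref{main}(a) and Example~\ref{expo} with $\gamma=1$. Uniqueness follows from Theorem~\ref{identify}.
\end{proof}

\end{document}
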